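\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Vv}{\mathbb{V}}
\newcommand{\Ww}{\mathbb{W}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The Chow motive of the Cartwright-Steger surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Chow motives of the Cartwright-Steger surface and of related surfaces, and prove the Kimura-O'Sullivan conjecture for them.
\end{abstract}

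\maketitle
\tableofcontents

\section{Introduction}
The Cartwright-Steger surface $Z$, found in \cite{CS} and studied in \cite{CKY}, is a smooth compact quotient of the complex two-ball with $K_Z^2=9$ and $p_g=q=1$. Since $p_g>0$, its group of zero-cycles is infinite-dimensional in the sense of Mumford. A conjecture of Kimura and O'Sullivan \cite{Ki} predicts that its Chow motive is nevertheless \emph{finite-dimensional}. This means that the motive is a sum of two parts, one killed by an exterior power and the other by a symmetric power.

\smallskip
We prove this by determining the motive. Let $\omega=e^{2\pi\ii/3}$, $E_\ii=\Cc/\Zz[\ii]$ and $E_\omega=\Cc/\Zz[\omega]$. We use Chow motives over $\Cc$ with rational coefficients, and write $\Ll$ for the Lefschetz motive and $t_2(X)$ for the transcendental motive of a surface $X$.

\begin{theorem}\label{main}
There is an isomorphism of Chow motives
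$$
h(Z)\cong {\bf 1}\oplus h_1(E_\omega)\oplus \Ll^{\oplus 3}\oplus t_2(E_\ii\times E_\ii)\oplus \big(h_1(E_\omega)\otimes\Ll\big)\oplus\Ll^{2}.
$$
In particular, the motive of $Z$ is finite-dimensional and of abelian type.
\end{theorem}

Several conjectures on algebraic cycles follow for $Z$. Voisin's conjecture \cite{V} on zero-cycles of $Z\times Z$ holds, and so does the Hodge conjecture for all powers of $Z$. A self-correspondence which kills the holomorphic two-form acts nilpotently on the Albanese kernel, which is the nilpotent form of Bloch's conjecture for correspondences.

\smallskip
Let us compare this with earlier work. Finite-dimensionality is known for surfaces dominated by a product of curves \cite{Ki}, but no smooth compact ball quotient surface is of this kind, see Remark \ref{notdpc}. It is also known for various K3 surfaces, including those of Picard number $19$ or $20$ \cite{P}. For $p_g=0$ it is equivalent to Bloch's conjecture, a proof of which is given in the recent preprint \cite{OAI}. That result covers fake projective planes, and leaves $Z$ as the only known surface of general type with Euler number $3$ still to be treated. We do not use \cite{OAI}.

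\smallskip
We work on the Galois cover $Y\to Z$ of degree $21$ studied by Stover \cite{St} and by D\v{z}ambi\'c and Roulleau \cite{DR}. It has an action of $\Gamma=G\times C$, where $G=SU_3(\mathbb F_9)$ is simple of order $6048$ and $C$ is cyclic of order $3$. The representation of $\Gamma$ on the two-forms of $Y$ is given in \cite{BY}. We split $t_2(Y)$ into isotypic parts and find each part that matters for $Z$ on one of four other quotients of $Y$. Their resolutions are
\begin{itemize}
\item a birationally ruled surface $S_1$;
\item a surface $S_2$ birational to a K3 surface of Picard number $20$;
\item a surface $S_3$ with the transcendental motive of such a K3 surface;
\item a genus one fibration $S_4\to E_\omega$ whose Jacobian is an elliptic modular surface.
\end{itemize}
The use of auxiliary quotients is the method of Inose and Mizukami \cite{IM} and Barlow \cite{Ba} for surfaces with $p_g=0$. Here three of the quotients have $p_g=1$, and $S_4$ needs an additional argument with hypergeometric local systems. The same proof treats many other quotients of $Y$, see Theorem \ref{general}.

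\smallskip
Section \ref{sec.mot} collects what we need about motives. In Section \ref{sec.Y} we deduce the relevant geometry of $Y$ from the character table of $G$. Section \ref{sec.three} treats $S_1$, $S_2$ and $S_3$, and Section \ref{sec.mod} treats $S_4$. In Section \ref{sec.proof} we assemble the motive and verify the consequences above.

\section{On transcendental motives}\label{sec.mot}
We use the following results of Kahn, Murre and Pedrini \cite{KMP}. A smooth projective surface $X$ of Picard number $\rho$ has a decomposition
\begin{equation}\label{CK}
h(X)\cong {\bf 1}\oplus h_1({\rm Alb}\,X)\oplus\Ll^{\oplus\rho}\oplus t_2(X)\oplus\big(h_1({\rm Alb}\,X)\otimes\Ll\big)\oplus\Ll^2.
\end{equation}
The cohomology of $t_2(X)$ is the transcendental part of $H^2(X,\Qq)$. Its group of zero-cycles is $T(X)_\Qq$, where $T(X)$ is the Albanese kernel. The group $\Hom(t_2(X),t_2(X'))$ is the quotient of $\CH_2(X\times X')_\Qq$ by the classes of surfaces which fail to dominate one of the two factors, and this is compatible with composition. Hence $t_2$ is a birational invariant. If a finite group $H$ acts on $X$, then a resolution of $X/H$ has transcendental motive $t_2(X)^H$.

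\smallskip
By \cite{Ki}, motives of curves are finite-dimensional, and so are sums, tensor products and direct summands of finite-dimensional motives. A finite-dimensional motive with zero cohomology is zero.

\smallskip
The next two statements are known. The idea of the first goes back to \cite{BKL}.

\begin{proposition}\label{jac}
Let $X$ and $X'$ be smooth projective surfaces with dominant rational maps to the same curve. Let $X_\eta$ and $X'_\eta$ be the smooth projective generic fibers, which need not be geometrically connected. If $\Pic^0(X_\eta)$ is an isogeny factor of $\Pic^0(X'_\eta)^r$, then $t_2(X)$ is a direct summand of $t_2(X')^{\oplus r}$.
\end{proposition}

\begin{proof}
With rational coefficients, homomorphisms between the two Picard varieties are the divisor classes on the product of the two curves, modulo fibers of the projections. The hypothesis therefore gives correspondences $\alpha_j$ from $X_\eta$ to $X'_\eta$, and $\beta_j$ in the other direction, such that $\sum_{j=1}^r\beta_j\circ\alpha_j$ is the diagonal modulo fibers. Take their closures in $X\times X'$ and $X'\times X$. Modulo non-dominant cycles, compositions are computed at the generic point, and $X$ and $X_\eta$ have the same generic point. A rational equivalence on $X_\eta\times X_\eta$ extends to one on $X\times X$, with an error supported on finitely many fibers of the fibration. So $\sum\beta_j\circ\alpha_j$ is the identity of $t_2(X)$.
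\end{proof}

\begin{proposition}\label{K3}
Let $X$ be a smooth projective surface not of general type, with $p_g=1$ and $q=0$. Suppose that its transcendental cohomology has rank two and has complex multiplication by an imaginary quadratic field $k$. Then $t_2(X)\cong t_2(E\times E)$, where $E$ is any elliptic curve with complex multiplication by $k$.
\end{proposition}

\begin{proof}
By the classification of surfaces, $X$ is birational to a K3 surface or to a genus one fibration over $\Pp^1$ with $\chi(\Oo)=2$. In the second case the Jacobian fibration is a K3 surface, and it has the same transcendental motive by the proof of Proposition \ref{jac}. So we may assume that $X$ is a K3 surface of Picard number $20$.

By \cite{SI}, $X$ has a dominant rational map to the Kummer surface of an abelian surface isogenous to $E\times E$. Thus $t_2(E\times E)$ is a summand of $t_2(X)$. The complement has no cohomology and is finite-dimensional by \cite{P}, so it is zero.
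\end{proof}

\section{On the 21-fold cover $Y$}\label{sec.Y}
Table \ref{chars} gives the irreducible characters of $G$, numbered as in \cite[Table 1]{BY}. The omitted characters $\chi_5,\chi_9,\chi_{12},\chi_{14}$ are the complex conjugates of $\chi_4,\chi_8,\chi_{11},\chi_{13}$. The omitted classes $4b,7b,8b,12b$ are the inverses of $4a,7a,8a,12a$.

We also write $\ii$ for a square root of $-1$ in $\mathbb F_9$. In an orthonormal basis of $\mathbb F_9^3$, the classes $4a$ and $4b$ contain ${\rm diag}(\ii,\ii,-1)^{\pm1}$, and $4c$ contains ${\rm diag}(\ii,-\ii,1)$. The class $3a$ consists of the transvections and $3b$ of the unipotent elements with a single Jordan block.

\begin{table}[tbh]
\caption{Characters of $G$, up to complex conjugation.}\label{chars}
$$
\begin{array}{|l|rrrrrrrrrr|}\hline
&1a&2a&3a&3b&4a&4c&6a&7a&8a&12a\\ \hline
\chi_1&1&1&1&1&1&1&1&1&1&1\\
\chi_2&6&-2&-3&0&-2&2&1&-1&0&1\\
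\chi_3&7&-1&-2&1&3&-1&2&0&-1&0\\
\chi_4&7&3&-2&1&-1-2\ii&1&0&0&-\ii&-1-\ii\\
\chi_6&14&-2&5&-1&2&2&1&0&0&-1\\
\chi_7&21&5&3&0&1&1&-1&0&-1&1\\
\chi_8&21&1&3&0&-3-2\ii&-1&1&0&\ii&-\ii\\
\chi_{10}&27&3&0&0&3&-1&0&-1&1&0\\
\chi_{11}&28&-4&1&1&-4\ii&0&-1&0&0&\ii\\
\chi_{13}&32&0&-4&-1&0&0&0&\frac{1-\ii\sqrt7}2&0&0\\ \hline
\end{array}
$$
\end{table}

Let $c$ generate $C$. The following published facts are all that we assume about $Y$.
\begin{enumerate}
\item[(A)] $Y$ is a smooth compact ball quotient with $K^2=189$, $q=7$ and $p_g=27$, so that $h^{1,1}=35$. The group $\Gamma$ acts faithfully, and $c$ has exactly $63$ fixed points \cite[\S4]{BY}.
\item[(B)] $Z=Y/G_{21}$, where $G_{21}\subset G$ has order $21$ and acts freely. Its elements of order three lie in the class $3b$ \cite[\S4]{BY}.
\item[(C)] For a nontrivial character $w$ of $C$ we have
$$
H^0(Y,K)=(\chi_2+\chi_4)\otimes1+\chi_6\otimes w,\qquad H^0(Y,\Omega^1)=V\otimes w^2,
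$$
up to complex conjugation of the labels. Here $V$ is one of $\chi_1+\chi_2$, $\chi_3$, $\chi_4$, $\chi_5$ \cite[Proposition 2.1 and \S4]{BY}.
\item[(D)] $Y/\Gamma$ is the weighted projective plane $\Pp(1,3,3)$ \cite[\S1]{CKY}. We only use that $H^2(Y,\Qq)^\Gamma$ is spanned by the canonical class $K$.
\end{enumerate}

Let $U\subset G$ be a Sylow $3$-subgroup. It is a Heisenberg group of order $27$, with two central elements of class $3a$ and $24$ elements of class $3b$. Its normalizer is $N=U\rtimes\langle t\rangle$, where $t$ has class $8a$ and commutes with no nontrivial element of $U$. The involution $t^4$ fixes the center of $U$ and acts by $-1$ on the quotient by the center.

All elements of the coset $Ut$ are conjugate to $t$, so the trace of $t$ on the $U$-invariants of $\chi$ is $\chi(t)$. Table \ref{chars} shows that $\chi_2$ and $\chi_6$ have no $U$-invariants. Each of the following has exactly one line of $U$-invariants, on which $t$ has the indicated eigenvalue.
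\begin{equation}\label{borel}
\begin{array}{cccccccc}
\chi_1&\chi_{10}&\chi_3&\chi_7&\chi_4&\chi_5&\chi_8&\chi_9\\
1&1&-1&-1&-\ii&\ii&\ii&-\ii
\end{array}
\end{equation}
Since $N$ has index $28$, the only irreducible representations with $N$-invariants are $\chi_1$ and $\chi_{10}$.

\smallskip
The next statement is close to results of \cite{DR}. We include the short proof.

\begin{proposition}\label{V}
We have $V=\chi_3$, and $C$ acts trivially on $H^{1,1}(Y)$.
\end{proposition}

\begin{proof}
In each case of (C), the surface $Y/U$ has irregularity one. If $V$ were $\chi_4$ or $\chi_5$, then $(t,c)$ would multiply the one-form of its Albanese curve by a primitive twelfth root of unity, which is impossible. If $V=\chi_1+\chi_2$, there is a $G$-invariant one-form $\theta\ne0$. Then $\theta\wedge\bar\theta$ gives a nonzero $\Gamma$-invariant class of square zero, contrary to (D).

The topological Lefschetz formula for $c$ reads $63=2+7+7+(26-14)+{\rm tr}(c\,|\,H^{1,1})$. So this trace is $35=h^{1,1}$.
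\end{proof}

A curve $D\subset Y$ fixed pointwise by a nontrivial automorphism is smooth and totally geodesic. Let $m(D)$ be the sum of $g-1$ over its components, where $g\ge 2$ is the genus. Hirzebruch proportionality gives
\begin{equation}\label{prop}
K\cdot D=3m(D),\qquad D^2=-m(D).
\end{equation}
Suppose that the automorphism acts on the normal bundle by $\lambda^{\pm1}$. Then the contribution of $D$ to the holomorphic Lefschetz formula for $\Oo_Y$ has real part
\begin{equation}\label{lef}
-m(D)\Big(\frac12+\frac1{|1-\lambda|^2}\Big).
\end{equation}
An isolated fixed point with rotation angles $a,b$ contributes a number with real part $\frac14(1-\cot\frac a2\cot\frac b2)$. This is nonnegative when the automorphism has order three or four.

\smallskip
For an involution $\iota\in G$, let $B_\iota$ be the one-dimensional part of its fixed locus. Pointwise stabilizers of curves are cyclic, so different $B_\iota$ have no common component. By (B),
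\begin{equation}\label{disj}
B_\iota\cap B_{\iota'}=\emptyset\quad\text{if $\iota\iota'$ has class $3b$.}
\end{equation}

Put $H_4=U\rtimes\langle t^4\rangle$ and let $S_4$ be the minimal resolution of $Y/H_4$. By \eqref{borel}, it has $p_g=q=1$. Let $E$ be its Albanese curve, and let $f$ be the class of a fiber of $Y\to E$. Let $\beta$ be the sum of the $B_\iota$ over the nine involutions of $H_4$.

\begin{proposition}\label{curves}
\ 
\begin{enumerate}
\item For $g$ of class $3a$, each of $(g,c)$ and $(g,c^{-1})$ fixes pointwise a curve $A$ with $K\cdot A\ge27$.
\item We have $K\cdot B_\iota=9$, and an element $g$ of class $4a$ or $4b$ fixes $B_{g^2}$ pointwise.
\item The class $f$ is proportional to $K-\beta$.
\item The representations $\chi_4$ and $\chi_5$ do not occur in $H^{1,1}(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (C), the holomorphic Lefschetz number of $(g,c^{\pm1})$ has real part $1-1+(-3-2-\frac52)=-\frac{15}2$. For the fixed curve $A$, the number \eqref{lef} is $-\frac56m(A)$. Hence $m(A)\ge9$, which proves (1).

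For $g$ of class $4a$ or $4b$ the real part is $1-3+(-2-1+2)=-3$, and \eqref{lef} is $-m(D)$. So $g$ fixes a curve $D\subset B_{g^2}$ with $m(D)\ge3$. In particular $m:=m(B_\iota)\ge3$.

The product of two distinct involutions of $H_4$ is a noncentral element of $U$. By \eqref{disj} the nine curves in $\beta$ are disjoint, so $K\cdot\beta=27m$ and $\beta^2=-9m$. Thus $K$ and $\beta$ are independent $N$-invariant classes in $H^{1,1}$. By (D) and Proposition \ref{V}, $\chi_1$ occurs once in $H^{1,1}$. The representation $\chi_{10}$ occurs at most once, because $35<54$. So it occurs exactly once, and $K,\beta$ span the $N$-invariants.

The class $f$ is a nonzero rational $N$-invariant class with $f^2=0$. Therefore
$$
(K\cdot\beta)^2-K^2\beta^2=81(9m^2+21m)
$$
is a square. For $m\ge3$ we have $(3m+3)^2\le 9m^2+21m<(3m+4)^2$, with equality only for $m=3$. So $m=3$ and $D=B_{g^2}$, which proves (2).

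The isotropic lines are now spanned by $K-\beta$ and $K+7\beta$. The second class has positive intersection with $K$ and negative intersection with $\beta$, so no nonzero multiple of it is nef. This proves (3).

The characters of $G$ on $H^2$ and on $H^{2,0}\oplus H^{0,2}$ are real. Hence $\chi_4$ and $\chi_5$ have equal multiplicities in $H^{1,1}$. Only seven dimensions remain after removing $\chi_1+\chi_{10}$, which proves (4).
\end{proof}

\begin{remark}\label{rank}
By Propositions \ref{V} and \ref{curves}(4), the representations $\chi_4\otimes1$, $\chi_6\otimes w$ and their conjugates occur only in $H^{2,0}\oplus H^{0,2}$. Their isotypic parts form rational Hodge structures with complex multiplication by $\Qq(\ii)$ and $\Qq(\omega)$ respectively. So if $\chi_2\otimes1$ has no invariants under $H\subset\Gamma$, the transcendental cohomology of a resolution of $Y/H$ has rank $2p_g$.
\end{remark}

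\section{Constructing three quotients that are not of general type}\label{sec.three}
For $H\subset\Gamma$, let $R_H$ be the ramification divisor of $Y\to Y/H$. An $n$-canonical form on a resolution of $Y/H$ pulls back to a section of $n(K-R_H)$. So the Kodaira dimension of the resolution is at most the Iitaka dimension of $K-R_H$.

We use the following subgroups of $G$. The stabilizer of the line spanned by the third basis vector is $GU_2$, and it contains $SU_2\cong SL_2(\mathbb F_3)$. The monomial matrices form a group $M\cong(\Zz/4)^2\rtimes \mathfrak S_3$, and $P=M\cap GU_2$. Table \ref{classes} is obtained by listing eigenvalues. All dimensions of invariants in this section are computed from Tables \ref{chars} and \ref{classes}.

\begin{table}[tbh]
\caption{Numbers of elements of the subgroups in each class.}\label{classes}
$$
\begin{array}{|l|c|ccccccccc|}\hline
&\text{order}&1a&2a&3a&3b&4a,b&4c&6a&8a,b&12a,b\\ \hline
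SU_2&24&1&1&8&0&0&6&8&0&0\\
GU_2&96&1&7&8&0&14&18&8&24&16\\
M&96&1&15&0&32&6&18&0&24&0\\
P&32&1&7&0&0&6&10&0&8&0\\ \hline
\end{array}
$$
\end{table}

Let $H_1\subset\Gamma$ be the graph of a surjective homomorphism $SU_2\to C$. Put $H_2=GU_2$ and $H_3=P\times C$, and let $S_j$ be the minimal resolution of $Y/H_j$.

\begin{proposition}\label{S1}
We have $t_2(S_1)=0$. The representations $\chi_{11}\otimes w^j$, $\chi_{12}\otimes w^j$ for $j=0,1,2$, and $\chi_{13}\otimes w^j$, $\chi_{14}\otimes w^j$ for $j=1,2$, have nonzero $H_1$-invariants.
\end{proposition}

\begin{proof}
The group $H_1$ has four subgroups of order three, and Proposition \ref{curves}(1) applies to each. Their fixed curves have no common component, so $K\cdot R_{H_1}\ge4\cdot2\cdot27>189$. Since $K$ is ample, all plurigenera of $S_1$ vanish. So $S_1$ is birationally ruled and $t_2(S_1)=0$.

The $H_1$-invariants of $\chi\otimes w^j$ have dimension
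$$
\tfrac1{24}\Big(\chi(1a)+\chi(2a)+6\chi(4c)+4(\omega^j+\omega^{-j})\big(\chi(3a)+\chi(6a)\big)\Big).
$$
This is $1$ for $\chi_{11},\chi_{12}$ and every $j$. It is $2$ for $\chi_{13},\chi_{14}$ and $j=1,2$.
\end{proof}

\begin{proposition}\label{S2}
We have $t_2(S_2)\cong t_2(E_\omega\times E_\omega)$. The $H_2$-invariants of $\chi_6$ have dimension one.
\end{proposition}

\begin{proof}
The $H_2$-invariants of $\chi_2,\chi_3,\chi_4,\chi_6$ have dimensions $0,0,0,1$. So $S_2$ has $p_g=1$ and $q=0$. The group $H_2$ has seven cyclic subgroups generated by elements of class $4a$. Proposition \ref{curves}(2) gives $K\cdot R_{H_2}\ge7\cdot3\cdot9=189$, so $K-R_{H_2}$ is not big. Now apply Remark \ref{rank} and Proposition \ref{K3}.
\end{proof}

\begin{proposition}\label{S3}
We have $t_2(S_3)\cong t_2(E_\ii\times E_\ii)$. The $H_3$-invariants of each of $\chi_4\otimes1$, $\chi_{13}\otimes1$ and $\chi_{14}\otimes1$ have dimension one.
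\end{proposition}

\begin{proof}
The $P$-invariants of $\chi_2,\chi_4,\chi_{13},\chi_{14}$ have dimensions $0,1,1,1$. Since $H_3$ contains $C$, the surface $S_3$ has $p_g=1$ and $q=0$. By Remark \ref{rank} and Proposition \ref{K3}, it remains to show that $K-R_{H_3}$ is not big.

Let $D_0$ be the sum of the $B_\iota$ over the three diagonal involutions. For $j=1,2,3$, let $D_j$ be the sum of the $B_\iota$ over the four involutions of $M$ which exchange the two coordinate lines other than the $j$-th. Each diagonal involution is the square of a diagonal element of class $4a$. Thus
$$
R_M\ge 3D_0+D_1+D_2+D_3,\qquad R_{H_3}\ge 3D_0+D_3.
$$
The representation $\chi_4$ has an $M$-invariant vector. The corresponding two-form vanishes on $R_M$. Since $K\cdot(3D_0+D_1+D_2+D_3)=21\cdot9=K^2$, its divisor is exactly $3D_0+D_1+D_2+D_3$. It therefore suffices to show that $D_1+D_2$ is not big.

A monomial matrix in $G$ which permutes the coordinates cyclically has class $3b$. By \eqref{disj}, $D_1$ and $D_2$ are disjoint. If $D_1+D_2$ were big, one of them would support a divisor of positive square. They are exchanged by an element of $M$, so both would. This contradicts the Hodge index theorem.
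\end{proof}

\section{Constructing the elliptic modular surface}\label{sec.mod}
We now find the equation of the Jacobian of the Albanese fibration $\varphi:S_4\to E$, and use it to show that $t_2(S_4)$ is finite-dimensional.

\smallskip
By Proposition \ref{curves}(3), a general fiber $F$ of $\varphi$ satisfies
$$
54\,K_{S_4}\cdot F=(K-R_{H_4})\cdot f\le(K-\beta)\cdot f=0.
$$
Since $p_g(S_4)=1$, the fiber has genus one.

The element $(t,c)$ normalizes $H_4$ and induces an automorphism $\gamma$ of $S_4$ of order $12$, with $\gamma^4=c$. By \eqref{borel}, $\gamma^*$ multiplies the two-form $\sigma$ of $S_4$ by $\pm\ii$. After replacing $c$ by its inverse if necessary, it multiplies the one-form $\theta$ by $-\omega$. So $\gamma$ acts on $E$ with a unique fixed point $o$. We may write
$$
E\setminus\{o\}:\ v^2=u^3+1,\qquad\gamma^*u=\omega u,\qquad\gamma^*v=-v.
$$

\begin{proposition}\label{eq}
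The Jacobian of $\varphi$ is given by
\begin{equation}\label{W}
y^2=x^3-3ux+2v.
\end{equation}
In particular, it is smooth over $E\setminus\{o\}$ and its $j$-invariant is $-1728u^3$.
\end{proposition}

\begin{proof}
The line bundle $\mathcal L=\varphi_*\omega_{S_4/E}$ has degree $\chi(\Oo_{S_4})=1$, and it is also the fundamental line bundle of the Jacobian. It has the section $\kappa=\sigma/\theta$, whose eigenvalue under $\gamma^*$ is $\pm\ii\omega^{-1}$. The only zero of $\kappa$ is fixed by $\gamma$, so it is $o$.

The Weierstrass coefficients are $\gamma$-invariant sections of $\mathcal L^4$ and $\mathcal L^6$. Divide them by $\kappa^4$ and $\kappa^6$. The results are functions on $E$, regular outside $o$, with poles of order at most $4$ and $6$ and with eigenvalues $\omega$ and $-1$. Among the basis functions $1,u,v,u^2,uv,u^3$, only $u$ has eigenvalue $\omega$ and only $v$ has eigenvalue $-1$. So the Jacobian is
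$$
y^2=x^3+aux+bv,\qquad a,b\in\Cc,
$$
with discriminant proportional to $(4a^3+27b^2)u^3+27b^2$.

Let $\mathcal R=R^1\varphi_*\Qq$, which is the same sheaf for $S_4$ and for its Jacobian. The Jacobian has an additive fiber over $o$, so $\mathcal R_o=0$ and $H^0(E,\mathcal R)=H^2(E,\mathcal R)=0$.

The group $H^1(E,\mathcal R)$ is a quotient of the space of classes in $H^2(S_4,\Qq)$ which vanish on all fibers. The exceptional curves of $S_4\to Y/H_4$ are rational, hence contained in fibers, so these classes lie in $H^2(Y,\Qq)^{H_4}$. The element $c$ acts trivially there, by Proposition \ref{V} and because $\chi_6$ has no $U$-invariants. Applying the Lefschetz formula to $c$, we get
$$
\dim H^1(E,\mathcal R)=-\sum_{c(p)=p}{\rm tr}(c\,|\,\mathcal R_p)\le2.
$$
Indeed, $c$ has two fixed points on $E$ besides $o$. At each of them it acts on a rational vector space of dimension at most two, with trace at least $-1$.

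On the other hand, the Euler characteristic gives
$$
\dim H^1(E,\mathcal R)=\sum_{p\in E}(2-\dim\mathcal R_p).
$$
The point $o$ contributes $2$, so the Jacobian has no other singular fiber. Thus $4a^3+27b^2=0$ and $ab\ne0$. Rescaling $x$ and $y$ gives \eqref{W}.
\end{proof}

\begin{remark}
The surface \eqref{W} has a single singular fiber, of type $I_6^*$. It is Shioda's elliptic modular surface for the commutator subgroup of $SL_2(\Zz)$, see \cite{Sh}.
\end{remark}

We need the classical rigidity of the hypergeometric equation together with Euler's integral, see \cite[\S3]{BH} and \cite[Chapter 8]{Ka}. Let $\Ww$ be an irreducible complex local system of rank two on $\Pp^1\setminus\{0,1,\infty\}$. Suppose that its monodromy at $1$ fixes a line pointwise, and that its eigenvalues at $0$ and $\infty$ are $n$-th roots of unity. Then there are $a_1,b_1,a_2,b_2\in\frac1n\Zz$ such that $\Ww$ is isomorphic to the local system whose fiber at $s$ is the first cohomology of
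\begin{equation}\label{euler}
\{(x_1,x_2):\ x_1x_2=s,\ x_1\ne1,\ x_2\neq1\}
\end{equation}
with coefficients in the rank one local system of $x_1^{a_1}(1-x_1)^{b_1}x_2^{a_2}(1-x_2)^{b_2}$.

\begin{proposition}\label{S4}
The motive $t_2(S_4)$ is finite-dimensional.
\end{proposition}

\begin{proof}
Let $\pi:E\to\Pp^1$ be the quotient by $\gamma$, given by $s=-u^3$. It has degree six and is branched over $0,1,\infty$. Let $\Vv$ be the local system $\mathcal R\otimes\Cc$ on $E\setminus\{o\}$. Since the $j$-invariant is not constant, its monodromy group has finite index in $SL_2(\Zz)$. So $\Vv$ is irreducible and not unitary.

The automorphism $\gamma$ acts on $\pi_*\Vv$. Its sixth power acts trivially on $E$ and sends $\kappa$ to $-\kappa$, so it acts on $\Vv$ by $-1$. Hence
$$
\pi_*\Vv=\bigoplus_{\lambda^6=-1}\Ww_\lambda,
$$
where each eigenspace $\Ww_\lambda$ has rank two on $\Pp^1\setminus\{0,1,\infty\}$. Over this open set $\pi^*\pi_*\Vv\cong\Vv^{\oplus6}$, so $\pi^*\Ww_\lambda\cong\Vv$. It follows that $\Ww_\lambda$ is irreducible and not unitary, and that its local monodromy eigenvalues are roots of unity.

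The fiber $\pi^{-1}(1)$ consists of the three points with $v=0$, where $\Vv$ is a local system by Proposition \ref{eq}. The invariants of the local monodromy of $\pi_*\Vv$ at $1$ are the sum of the three stalks of $\Vv$. These are permuted cyclically by $\gamma$. The element $\gamma^3$ multiplies $\kappa$ by $\pm\ii$, so it acts on each stalk with eigenvalues $\ii$ and $-\ii$. Therefore every $\lambda$ with $\lambda^6=-1$ occurs exactly once in the invariants. So all the $\Ww_\lambda$ have the hypergeometric form \eqref{euler}, for a common $n$.

Let $\Phi$ be the Fermat curve of degree $n$, viewed as the cover of the $x$-line obtained by adjoining $x^{1/n}$ and $(1-x)^{1/n}$. Map $\Phi\times\Phi$ rationally to $\Pp^1$ by $s=x_1x_2$. Over a small Zariski open subset of $\Pp^1$, let $\mathcal A'$ be the relative $\Pic^0$ of the smooth projective fibers of this map. Let $\mathcal A$ be the relative $\Pic^0$ of $\pi\circ\varphi$. Denote by $\mathbb H'$ and $\mathbb H$ their variations of Hodge structure of weight one, so that $\mathbb H_\Cc=\bigoplus\Ww_\lambda$.

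The open fibers of $\Phi\times\Phi$ are abelian covers of \eqref{euler} on which all the rank one local systems in question become trivial. So each $\Ww_\lambda$ occurs in the first cohomology of the open fibers. The punctures contribute only local systems with finite monodromy, so $\Ww_\lambda$ occurs in $\mathbb H'_\Cc$. By semisimplicity of monodromy, $\mathbb H$ embeds into $(\mathbb H')^{\oplus r}$ as a rational local system, for some $r$.

We claim that this embedding respects the Hodge structures. By the theorem of the fixed part \cite[\S4.1]{D}, the flat homomorphisms $\mathbb H\to\mathbb H'$ form a Hodge structure with types among $(-1,1)$, $(0,0)$ and $(1,-1)$. The image of a flat homomorphism of type $(-1,1)$ or $(1,-1)$ is a local system contained in a single Hodge component. The polarization makes it unitary. But $\mathbb H_\Cc$ has no nonzero unitary quotient, so only the type $(0,0)$ occurs.

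A morphism of these variations comes from a homomorphism of abelian schemes up to isogeny \cite[\S4.4]{D}. So $\mathcal A$ is an isogeny factor of $(\mathcal A')^r$. By Proposition \ref{jac}, $t_2(S_4)$ is a summand of $t_2(\Phi\times\Phi)^{\oplus r}$, which is finite-dimensional.
\end{proof}

\section{Verification of the conjectures}\label{sec.proof}
We first prove a statement that covers $Z$ and other quotients of $Y$.

\begin{theorem}\label{general}
Let $H\subset\Gamma$ be a subgroup under which $\chi_2\otimes1$ has no invariants, and let $X$ be a resolution of $Y/H$. Then $h(X)$ is finite-dimensional, and
$$
t_2(X)\cong t_2(E_\ii\times E_\ii)^{\oplus a}\oplus t_2(E_\omega\times E_\omega)^{\oplus b},
$$
where $a=\dim(\chi_4\otimes1)^H$ and $b=\dim(\chi_6\otimes w)^H$.
\end{theorem}

\begin{proof}
For an irreducible complex representation $\rho$ of $\Gamma$, let $e_\rho\in\Qq[\Gamma]$ be the central idempotent of its Galois orbit, and put $T_\rho=e_\rho t_2(Y)$. For a subgroup $H'$, let $e_{H'}$ be the averaging idempotent. If $\rho^{H'}\ne0$, then $e_\rho e_{H'}$ is a nonzero element of the simple algebra $e_\rho\Qq[\Gamma]$, and so generates it as a two-sided ideal. In that case $T_\rho$ is a summand of a sum of copies of $t_2(Y)^{H'}$.

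By \eqref{borel} and Propositions \ref{S1}--\ref{S3}, every $\rho=\chi\otimes w^j$ with $\chi\ne\chi_2$ has invariants under one of our four subgroups:
$$
\begin{array}{|l|c|c|}\hline
\chi&j&\text{subgroup}\\ \hline
\chi_{11},\chi_{12}&0,1,2&H_1\\
\chi_{13},\chi_{14}&1,2&H_1\\
\chi_6&0,1,2&H_2\\
\chi_{13},\chi_{14}&0&H_3\\
\chi_1,\chi_3,\chi_4,\chi_5,\chi_7,\chi_8,\chi_9,\chi_{10}&0,1,2&H_4\\ \hline
\end{array}
$$
The formula in the proof of Proposition \ref{S1} shows that $\chi_2\otimes w$ and $\chi_2\otimes w^2$ also have a line of $H_1$-invariants. All four motives $t_2(S_j)$ are finite-dimensional. Hence $T_\rho$ is finite-dimensional for every $\rho\ne\chi_2\otimes1$.

If no Galois conjugate of such a $\rho$ occurs in $H^{2,0}(Y)$, then $T_\rho$ has no cohomology by the Lefschetz $(1,1)$ theorem. So it is zero. By (C), this leaves
$$
t_2(Y)=T_{\chi_2\otimes1}\oplus T_{\chi_4\otimes1}\oplus T_{\chi_6\otimes w}.
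$$
The first summand has no $H$-invariants.

In the simple algebra attached to $\chi_4\otimes1$, the idempotent $e_{H_3}$ has rank one and $e_H$ has rank $a$. So $e_H$ is a sum of $a$ orthogonal idempotents conjugate to $e_{H_3}$. The other two summands of $t_2(Y)$ have no $H_3$-invariants, and therefore $(T_{\chi_4\otimes1})^H\cong t_2(S_3)^{\oplus a}$. In the same way $(T_{\chi_6\otimes w})^H\cong t_2(S_2)^{\oplus b}$. Propositions \ref{S2} and \ref{S3}, together with \eqref{CK}, finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $G_{21}$ has six elements of order seven and fourteen of class $3b$. So the $G_{21}$-invariants of $\chi_2,\chi_4,\chi_6$ have dimensions $0,1,0$, and Theorem \ref{general} gives $t_2(Z)\cong t_2(E_\ii\times E_\ii)$. Since $b_2(Z)=5$, the Picard number is three. The group $C$ acts nontrivially on the one-form of $Z$, so the Albanese curve is $E_\omega$. Now use \eqref{CK}.
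\end{proof}

\begin{proposition}\label{cons}
\ 
\begin{enumerate}
\item The Albanese kernels $T(Z)$ and $T(E_\ii\times E_\ii)$ are isomorphic.
\item For $z,z'\in T(Z)$ we have $z\times z'=z'\times z$ in $\CH_0(Z\times Z)$.
\item A correspondence in $\CH_2(Z\times Z)$ which acts as zero on $H^{2,0}(Z)$ acts nilpotently on $T(Z)$.
\item The rational Hodge conjecture holds for $Z^n$, for every $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Albanese kernels are uniquely divisible by Rojtman's theorem \cite{R}, so we may use rational coefficients. Then (1) is immediate from Theorem \ref{main}.

For (2), put $T=t_2(E_\ii\times E_\ii)$. The intersection form identifies the dual of $T$ with $T\otimes\Ll^{-2}$. Multiplication by $\ii$ on the first factor is an automorphism of $T$ which is skew-adjoint on cohomology. Together with its inverse, it gives morphisms $\Ll^2\to\Lambda^2T\to\Ll^2$ with nonzero composition. The complement of $\Ll^2$ in $\Lambda^2T$ is finite-dimensional and has no cohomology. So $\Lambda^2t_2(Z)\cong\Ll^2$. The cycle $z\times z'-z'\times z$ is a zero-cycle of this motive, and $\Ll^2$ has no nonzero zero-cycles.

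For (3), the transcendental Hodge structure of $Z$ is irreducible, so the correspondence induces a homologically trivial endomorphism of $t_2(Z)$. Such an endomorphism of a finite-dimensional motive is nilpotent \cite{Ki}.

For (4), the motive of $Z^n$ is a summand of a sum of Tate twists of motives of products of elliptic curves. The Hodge conjecture holds for these products, see \cite[\S3]{Go}.
\end{proof}

\begin{remark}\label{notdpc}
No smooth compact ball quotient surface is dominated by a product of curves. A rational map from such a product extends to a morphism, since the target contains no rational curves. If it is dominant, the images of the two fundamental groups commute and generate a torsion-free lattice in $PU(2,1)$. By Zariski density one of the images is trivial. The map is then constant along that factor, a contradiction.
\end{remark}

\begin{remark}
Theorem \ref{general} applies whenever $H$ contains an element of $G$ of order seven or of class $3a$. For example, the quotient of $Y$ by a group of order seven is a smooth ball quotient with $K^2=27$ and $p_g=3$, and it has $(a,b)=(1,2)$. We do not prove that the motive of $Y$ itself is finite-dimensional. The proof above reduces that question to the single summand $T_{\chi_2\otimes1}$.
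\end{remark}

\end{document}
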